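# Koszulity of quiver Schur algebras over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Mathas proved that their quiver Schur algebras for the linear quiver are Koszul in characteristic zero. We prove a vanishing theorem for these algebras over every field. We deduce that a block is Koszul exactly when its decomposition matrix is the characteristic zero one, and that this holds above an explicit bound on the characteristic. We also show that, for every fixed weight of level at least three, Koszulity fails in every characteristic $p$, already in rank $O((\log p)^2)$.

## 1. Introduction

Fix a multicharge $\kappa\in\mathbb Z^\ell$ and put $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_\ell}$. Let $K$ be a field. Write $R^\Lambda_n(K)$ for the cyclotomic KLR algebra of the linear quiver, and $\mathcal S_n(K)=\bigoplus_\beta \mathcal S_\beta(K)$ for the quiver Schur algebra of [HM], decomposed into blocks. It has standard modules $\Delta^\lambda$, costandard modules $\nabla^\lambda$, self-dual simple modules $L^\lambda$, and graded decomposition numbers $d_{\lambda\mu}(q)=[\Delta^\lambda:L^\mu]_q$.

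As in [HM], *Koszul* means graded Morita equivalent, for the KLR grading, to a Koszul algebra. We put $M\langle j\rangle_d=M_{d-j}$, and Ext is taken in the category of graded modules.

### Previous results

- Hu and Mathas [HM, Theorem C] proved that $\mathcal S_n(\mathbb C)$ is Koszul, by comparison with parabolic category $\mathcal O$. Webster [W1] gave another proof. Koszulity for cyclic quivers, also in characteristic zero, was proved in [RSVV] and [Ma].
- In level two, Koszulity and the decomposition numbers do not depend on the field; see [BS] and [HM, Appendix B].
- For mixed modular perverse sheaves, Achar and Riche proved that standard objects are perverse [AR2]. They also gave a Koszulity criterion for the full flag variety [AR3]. See [Wei] for partial flag varieties and [ACR, Appendix A] for Whittaker sheaves.
- Williamson showed that simple characters of type $A$ KLR algebras can depend on the characteristic [Wi1], and that torsion primes of full flag varieties grow exponentially [Wi2]. See also [BT].

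I know of no earlier Koszulity criterion for an arbitrary block of $\mathcal S_n$ in positive characteristic. Nor do I know a result deciding whether some bound on $p$ depending only on the level guarantees Koszulity.

### New results

**Theorem 1.** *Over every field, $\operatorname{Ext}^k_{\mathcal S_n}(\Delta^\lambda,\Delta^\mu\langle j\rangle)=0$ whenever $j>k$.*

**Theorem 2.** *For every field $K$ and every block $\mathcal S_\beta(K)$, the following are equivalent.*

1. *The block is Koszul.*
2. *The block is standard Koszul.*
3. *$d_{\lambda\mu}(q)\in q\mathbb N[q]$ for all $\lambda\ne\mu$ in the block.*
4. *Its ungraded decomposition matrix equals that of $\mathcal S_\beta(\mathbb C)$.*

The case $K=\mathbb C$ is the Koszulity theorem of [HM]. Call a prime $p$ *exceptional for $n$* if $\mathcal S_n(\mathbb F_p)$ is not Koszul.

**Theorem 3.** *Let $\ell\ge3$.*

1. *No prime $p>\ell^{\,2(n+\ell)^2\ell^n}$ is exceptional for $n$.*
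2. *There are an absolute constant $C$ and a constant $n_0(\kappa)$ such that every prime $p$ is exceptional for all $n\ge C(\log p)^2+n_0(\kappa)$. For these $n$, even the Hecke algebras $R^\Lambda_n(\mathbb F_p)$ and $R^\Lambda_n(\mathbb C)$ have different decomposition matrices.*
3. *For large $n$, the number of exceptional primes lies between $\exp(c_1\sqrt n)$ and $\exp(c_2n)$, where $c_1,c_2>0$ depend only on $\ell$.*

In level one the algebra is semisimple. In level two, condition 3 of Theorem 2 always holds [HM, Appendix B]. Hence:

**Corollary.** *For a fixed multicharge, $\mathcal S_n(K)$ is Koszul for all $n$ if and only if $\operatorname{char}K=0$ or $\ell\le2$.*

Theorem 1 is an algebraic counterpart of the perversity theorem of [AR2]. Our proof uses KLR versions of shuffling functors, the Arakawa–Suzuki functor and Zelevinsky's resolution. The proof of Theorem 3(2) uses the foams that Robert attached to "red graphs", and his method of evaluating them by counting orientations [Rob]. Its smallest case is the Khovanov–Kuperberg web, studied in [MN]. The use of words in $SL_2(\mathbb Z)$ to produce large primes comes from [Wi2]. For another recent use of webs to obtain exponential growth, see [GLTV].

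## 2. Background

We use left modules, converting right modules by the anti-involution $\star$. The graded dual is $\circledast$. An object of a derived category is *built from* a list of objects if it is an iterated extension with exactly those factors. We use the following standard property of graded quasi-hereditary algebras.

**(Q)** A bounded complex $X$ is built from the objects $\Delta^\mu\langle j\rangle[k]$, each taken $\dim\operatorname{Hom}(X,\nabla^\mu\langle j\rangle[k])$ times.

### KLR algebras

Let $R=\bigoplus_\gamma R_\gamma$ be the KLR algebra of the linear quiver. The *words* of a module $M$ are the sequences $\mathbf i$ with $e(\mathbf i)M\ne0$. Put $\operatorname{wt}M=\gamma$ for an $R_\gamma$-module $M$.

**(K1)** [KL, LV] For the KLR algebra of any tree, induction $M\circ N$ is exact and has a basis indexed by shuffles. Its restrictions have Mackey filtrations. For finite-dimensional modules,
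$$(M\circ N)^\circledast\cong N^\circledast\circ M^\circledast\langle(\operatorname{wt}M,\operatorname{wt}N)\rangle .$$
Characters of simple modules are linearly independent, and the ungraded Grothendieck ring is commutative.

**(K2)** The blocks of a level one cyclotomic quotient are matrix algebras, indexed by partitions $\nu$. The simple module $S^\nu$ lies in degree zero, has a basis of standard tableaux, and is killed by the dots $y_k$. The Specht module of a multipartition $\lambda$ has the ungraded character of $S^{\lambda^1}\circ\dots\circ S^{\lambda^\ell}$. These facts follow from the cellular basis [HM, §3].

Write $[a,b)$ for the one-dimensional *segment* module with word $(a,a+1,\dots,b-1)$.

**(K3)** [KKK, §4.2] If $a\le a'<b'\le b$, then $[a,b)\circ[a',b')$ is simple and is isomorphic to $[a',b')\circ[a,b)\langle\delta_{aa'}-\delta_{bb'}\rangle$.

### Webster's algebra

Attach to the linear quiver a new vertex $r_c$, joined to $\kappa_c$, for each $1\le c\le\ell$. Call the new vertices red, and let $\hat R$ be the KLR algebra of this tree. Let $e$ be the sum of the idempotents of words containing $r_1,\dots,r_\ell$ once each, in this order. Webster's algebra $T$ is the quotient of $e\hat Re$ by the dots on red strands and the idempotents of words not beginning with $r_1$.

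Let $\hat S^{\lambda^c}$ be $S^{\lambda^c}$ with $r_c$ prefixed to every word. Let $\mathbf w_\lambda=r_1\mathbf i^1\cdots r_\ell\mathbf i^\ell$, where $\mathbf i^c$ lists the residues of $\lambda^c$ along rows. The following hold over any field [W2, §§4–5, in particular Theorem 5.34 and its proof].

**(W1)** $T_\beta$ is quasi-hereditary, with standard modules $e(\hat S^{\lambda^1}\circ\dots\circ\hat S^{\lambda^\ell})$. Truncation by $\sum_\mu e(\mathbf w_\mu)$ is a graded Morita equivalence with $\mathcal S_\beta$. It takes these modules to the $\Delta^\lambda$, so we use the same notation for both.

**(W2)** The category of $T$-modules carries a categorical $\mathfrak{sl}_\infty$-action. Its exact functors $\mathsf F_i$ and $\mathsf E_i$ send $\Delta^\lambda$ to modules filtered by shifts of the standard modules obtained by adding, respectively removing, one $i$-node.

### Beads

The component $\lambda^c$ has *beads* at the positions $\lambda^c_k+\kappa_c-k+1$, for $k\ge1$. Adding an $i$-node moves a bead from $i$ to $i+1$. A block is determined by the total numbers $z_i$ of beads at each position $i$.

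## 3. Proof of Theorem 1

### 3.1. Shuffling functors

Fix $m\ge1$. Let $\mathcal M$ be the category of finite-dimensional graded $R$-modules all of whose words end in a letter greater than $m$. For $1\le a<m$, let $E_a:\mathcal M\to\mathcal M$ be the restriction functor that selects the words *beginning* with $a$ and removes that letter. Put $P_a=R_{\alpha_a}=K[y]$.

After reversing words, each $N\in\mathcal M$ is a module for a cyclotomic quotient whose weight is supported on the letters greater than $m$. The mirror image of [KK, Theorem 4.7] therefore gives a natural exact sequence
$$0\to N\circ P_a\langle-(\alpha_a,\operatorname{wt}N)\rangle\to P_a\circ N\to F_aN\to0. \tag{1}$$
The first map crosses the strand $a$ over all the others. The cokernel $F_aN\in\mathcal M$ is the cyclotomic induction of $N$. Thus $F_a$ is exact and left adjoint to $E_a$.

For $N=N_1\circ N_2$, the first map of (1) factors through $N_1\circ P_a\circ N_2$. This gives an exact sequence
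$$0\to N_1\circ F_aN_2\langle-(\alpha_a,\operatorname{wt}N_1)\rangle\to F_a(N_1\circ N_2)\to F_aN_1\circ N_2\to0. \tag{2}$$
Let $a'\le m$ and $b\ge m+2$. By (K2), $F_a[a',b)$ is $[a,b)$ if $a'=a+1$ and is zero otherwise. Also $(\alpha_a,\operatorname{wt}[a',b))=\delta_{a',a}-\delta_{a',a+1}$.

Using the counit, define a complex of exact functors, in cohomological degrees $0$ and $1$:
$$\Theta_a=\big(F_aE_a\to\mathrm{id}\big)\langle-1\rangle .$$
For $\mathbf c=(c_1,\dots,c_m)$ with all $c_a\ge m+2$, put
$$M(\mathbf c)=[m,c_m)\circ\dots\circ[1,c_1),\qquad M^*(\mathbf c)=M(\mathbf c)^\circledast .$$
By (K1), $M^*(\mathbf c)$ is the product in the opposite order, with a shift depending only on the multiset of entries of $\mathbf c$. Let $s_a$ interchange the entries $c_a$ and $c_{a+1}$.

**Lemma 4.** *The complexes $\Theta_aM(\mathbf c)$ and $\Theta_aM^*(\mathbf c)$ are built from the following objects.*

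| | $\Theta_aM(\mathbf c)$ | $\Theta_aM^*(\mathbf c)$ |
|---|---|---|
| $c_a>c_{a+1}$ | $M(s_a\mathbf c)$ | $M^*(s_a\mathbf c),\ M^*(\mathbf c)\langle1\rangle,\ M^*(\mathbf c)\langle-1\rangle[-1]$ |
| $c_a=c_{a+1}$ | $M(\mathbf c)\langle1\rangle$ | $M^*(\mathbf c)\langle1\rangle$ |
| $c_a<c_{a+1}$ | $M(s_a\mathbf c),\ M(\mathbf c)\langle1\rangle,\ M(\mathbf c)\langle-1\rangle[-1]$ | $M^*(s_a\mathbf c)$ |

*Proof.* In either product, let $X$ and $Y$ be the factors before and after the two segments starting at $a$ and $a+1$. They are killed by $E_a$ and $F_a$, and their weights are orthogonal to $\alpha_a$. Put
$$\begin{aligned}
U(b,b')&=X\circ[a,b)\circ[a+1,b')\circ Y,\\
V(b,b')&=X\circ[a+1,b')\circ[a,b)\circ Y,\\
Z(b,b')&=X\circ[a+1,b)\circ[a+1,b')\circ Y.
\end{aligned}$$
The first column of the table concerns $V(c_a,c_{a+1})$, and the second concerns $U(c_a,c_{a+1})$. The Mackey filtration gives
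$$E_aU(b,b')\cong Z(b,b'),\qquad E_aV(b,b')\cong Z(b',b)\langle1\rangle,$$
and (2) gives
$$0\to V(b',b)\langle1\rangle\to F_aZ(b,b')\to U(b,b')\to0. \tag{3}$$

Every nonzero endomorphism of $Z=Z(b,b')$ is invertible. To see this, dualize if necessary so that the left endpoints decrease. Restrict $Z$ to the parabolic subalgebra given by its factors, grouping the two middle factors together. The Mackey filtration has only one term, the outer tensor product, which is simple by (K3). Frobenius reciprocity proves the claim.

The surjection in (3) is therefore adjoint to an isomorphism $Z\to E_aU(b,b')$. So we may identify it with the counit, and
$$\Theta_aU(b,b')\cong V(b',b).$$
By (K3), $U(b,b')\cong V(b,b')$ if $b>b'$, and $V(b,b)\cong U(b,b)\langle1\rangle$. This proves the four entries consisting of one object.

For $b<b'$, the first term of $\Theta_aV(b,b')$ is $F_aZ(b',b)$. By (3) it is built from $U(b',b)\cong V(b',b)$ and $V(b,b')\langle1\rangle$.

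For $b>b'$, we have $Z(b,b')\cong Z(b',b)\langle1\rangle$. So the first term of $\Theta_aU(b,b')$ is also $F_aZ(b',b)$. It is built from $U(b',b)$ and $V(b,b')\langle1\rangle\cong U(b,b')\langle1\rangle$.

In both cases the second term of $\Theta_a$ supplies the remaining object. ∎

We define bounded complexes $C_{\mathbf b}$ of exact functors from $\mathcal M$ to graded vector spaces, by induction on the number $l(\mathbf b)$ of inversions of $\mathbf b$.

- If $\mathbf b$ is weakly increasing, let $C_{\mathbf b}N=e(\mathbf i)N$, where $\mathbf i$ is the concatenation of the words of $[m,b_m),\dots,[1,b_1)$.
- Otherwise choose $a$ with $b_a>b_{a+1}$ and put $C_{\mathbf b}=C_{s_a\mathbf b}\Theta_a$.

Call a complex of graded vector spaces *admissible* if its $k$-th cohomology lies in degrees $\ge-k$, for every $k$. This property is preserved by extensions, by $\langle1\rangle$, and by $\langle l\rangle[l]$ for all $l\in\mathbb Z$.

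**Lemma 5.** *Let $\mathbf c$ be a rearrangement of $\mathbf b$. Then $C_{\mathbf b}M(\mathbf c)$ is admissible. The complex $C_{\mathbf b}M^*(\mathbf c)$ is quasi-isomorphic to $K$ if $\mathbf b=\mathbf c$, and is acyclic otherwise.*

*Proof.* Suppose $\mathbf b$ is weakly increasing, and consider a shuffle of the segments $[a,c_a)$ with word $\mathbf i$. The initial letters $m,\dots,b_m-1$ must all come from $[m,c_m)$, since the other segments begin with smaller letters. Thus $c_m\ge b_m$, which forces $c_m=b_m$. Continuing in this way, $\mathbf c=\mathbf b$ and the shuffle is trivial. This proves both statements when $l(\mathbf b)=0$.

In general, admissibility follows by induction from the first column of Lemma 4. By induction, $C_{s_a\mathbf b}$ also kills every $M^*(\mathbf c')$ with $c'_a\ge c'_{a+1}$. So the second column shows that $C_{\mathbf b}M^*(\mathbf c)$ is acyclic unless $c_a>c_{a+1}$. In that case it is quasi-isomorphic to $C_{s_a\mathbf b}M^*(s_a\mathbf c)$. ∎

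### 3.2. From a block to $\mathcal M$

Fix a block. Shift all residues so that $z_i=\ell$ for $i\le0$ and every $\kappa_c\ge1$. Then component $c$ has $\kappa_c$ beads in positive positions. Put $m=\sum_c\kappa_c$.

If $z_{i+1}=0$, then $\mathsf E_i$ kills the block. By [CR, Theorem 6.4], the divided power $\mathsf F_i^{(z_i)}$ is then an equivalence onto the block with $z_i$ and $z_{i+1}$ interchanged. By (W2) it takes standard modules to shifted standard modules. The shift is the same for all of them, because the blocks are indecomposable and both graded Cartan matrices are symmetric.

These equivalences preserve the assertion of Theorem 1. Moving the occupied positive positions to the right, starting with the last, we may therefore assume
$$z_1=\dots=z_{m+1}=0 .$$

Divide $\{1,\dots,m\}$ into consecutive intervals $I_\ell<\dots<I_1$ with $|I_c|=\kappa_c$. Let $\rho$ be the multipartition whose $c$-th component has bead set $\mathbb Z_{\le0}\cup I_c$. Each $\rho^c$ is a rectangle.

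For $\mu$ in the block, define $\mathbf b(\mu)$ by listing the positive beads of $\mu^c$ increasingly in the places $I_c$. The skew diagram $\mu^c/\rho^c$ is a translated Young diagram, with rows $[a,b_a(\mu))$ for $a\in I_c$. Let $S_c(\mu)$ be its level one simple module.

For a $T_\beta$-module $N$, put
$$\mathcal AN=\bigoplus_{\mathbf i}e(\mathbf w_\rho\mathbf i)N,$$
with $R$ acting on the last strands. The functor $\mathcal A$ is exact and commutes with $\circledast$.

**Lemma 6.** *$\mathcal A\Delta^\mu\cong S_1(\mu)\circ\dots\circ S_\ell(\mu)$. In particular, $\mathcal A$ takes values in $\mathcal M$.*

*Proof.* Apply the Mackey filtration to (W1). Its terms are indexed by multipartitions $\nu\subseteq\mu$ with the same content as $\rho$.

Suppose the term for $\nu$ survives $e(\mathbf w_\rho)$. All letters before $r_2$ come from the first component, so $\nu^1\supseteq\rho^1$. Since $I_1$ consists of the largest available positions, $\nu^1=\rho^1$. Repeating the argument gives $\nu=\rho$, with a one-dimensional $\mathbf w_\rho$-weight space.

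The shift of this term is $-\sum_{c<d}(\operatorname{wt}S_c(\mu),\operatorname{wt}\hat S^{\rho^d})$. Let $\chi_d$ be the indicator function of the beads of $\rho^d$. A row $[a,b)$ of $S_c(\mu)$ contributes $\chi_d(a)-\chi_d(b)$. This is zero, since $a\in I_c$ and $b>m$. ∎

An exact functor from graded $T_\beta$-modules to finite-dimensional graded vector spaces, commuting with shifts, is represented by a projective module. Hence
$$C_{\mathbf b(\lambda)}\mathcal A\cong\operatorname{RHOM}(X_\lambda,-)$$
for a bounded complex $X_\lambda$ of projectives. Here RHOM includes maps of all degrees. We will show that $X_\lambda\cong\Delta^\lambda$.

If every $\kappa_c=1$, then $\mathcal A\nabla^\mu=M^*(\mathbf b(\mu))$. In this case the claim follows at once from Lemma 5 and (Q). We use it to construct a resolution.

**Lemma 7.** *Let $\mathbf b$ be strictly increasing, and let $S$ be the level one simple module with rows $[a,b_a)$, $1\le a\le m$. Then $S$ is built from the objects $M(\mathbf c)\langle l(\mathbf c)\rangle[l(\mathbf c)]$, one for each rearrangement $\mathbf c$ of $\mathbf b$. All modules involved have words ending in the letters $b_a-1$.*

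*Proof.* Use the multicharge $(1,\dots,1)$ of level $m$, and the block with positive beads $b_1,\dots,b_m$. Its standard modules $\Delta^{\mathbf c}$ are indexed by the rearrangements $\mathbf c$. We have $\mathcal A\Delta^{\mathbf c}=M(\mathbf c)$ and $C_{\mathbf c}\mathcal A=\operatorname{RHOM}(\Delta^{\mathbf c},-)$.

Let $L$ be the simple head of $\Delta^{\mathbf b}$. Then $\mathcal AL$ is the image of a map $M(\mathbf b)\to M^*(\mathbf b)$, which is nonzero because $C_{\mathbf b}\mathcal AL\neq0$. Such a map is unique up to a scalar, since $M(\mathbf b)$ is generated by a one-dimensional weight space. The composite $M(\mathbf b)\twoheadrightarrow S\hookrightarrow M^*(\mathbf b)$ is one such map. Thus $\mathcal AL\cong S$.

Every word of $S$ begins with $m$, so $\Theta_aS=S\langle-1\rangle[-1]$ for all $a<m$. Therefore
$$\operatorname{RHOM}(L,\nabla^{\mathbf c})\cong\operatorname{RHOM}(\Delta^{\mathbf c},L)\cong C_{\mathbf c}S\cong K\langle-l(\mathbf c)\rangle[-l(\mathbf c)].$$
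Apply (Q) to $L$, and then apply $\mathcal A$. ∎

Return to the general block. Apply Lemma 7 to each $S_c(\mu)$, with residues shifted, and take the induction product. We find that $\mathcal A\Delta^\mu$ is built in $D^b(\mathcal M)$ from objects $M(\mathbf c)\langle l\rangle[l]$. Here $\mathbf c$ runs once over the rearrangements of $\mathbf b(\mu)$ within the intervals $I_c$, and $l=0$ for $\mathbf c=\mathbf b(\mu)$. Dually, $\mathcal A\nabla^\mu$ is built from the $M^*(\mathbf c)\langle-l\rangle[-l]$.

The sequence $\mathbf b(\lambda)$ increases on each interval, so it occurs among these $\mathbf c$ only if $\lambda=\mu$. By Lemma 5, $\operatorname{RHOM}(X_\lambda,\nabla^\mu)$ is $K$ for $\lambda=\mu$ and zero otherwise. Hence $X_\lambda\cong\Delta^\lambda$ by (Q).

Lemma 5 now shows that $\operatorname{RHOM}(\Delta^\lambda,\Delta^\mu)\cong C_{\mathbf b(\lambda)}\mathcal A\Delta^\mu$ is admissible. This is Theorem 1. ∎

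## 4. Proof of Theorem 2

**(3)⇒(2).** The graded Cartan numbers are $\sum_\nu d_{\nu\lambda}d_{\nu\mu}\in\delta_{\lambda\mu}+q\mathbb N[q]$. So the basic algebra is positively graded, with semisimple degree zero part. Consequently $\operatorname{Ext}^k(\Delta^\lambda,L^\mu\langle j\rangle)=0$ for $j<k$.

We prove the vanishing for $j>k$ by upward induction on $\mu$ in the dominance order. Consider the exact sequence
$$\operatorname{Ext}^k(\Delta^\lambda,\Delta^\mu\langle j\rangle)\to\operatorname{Ext}^k(\Delta^\lambda,L^\mu\langle j\rangle)\to\operatorname{Ext}^{k+1}(\Delta^\lambda,\operatorname{rad}\Delta^\mu\langle j\rangle).$$
The first term vanishes by Theorem 1. The composition factors of $\operatorname{rad}\Delta^\mu\langle j\rangle$ are $L^\nu\langle j'\rangle$ with $\nu\lhd\mu$ and $j'\ge j+1>k+1$. So the last term vanishes by induction. Thus standard modules have linear projective resolutions. By duality, costandard modules have linear injective coresolutions.

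**(2)⇒(1).** Standard Koszul algebras are Koszul [ADL, Theorem 1].

**(1)⇒(3).** The graded endomorphism ring of an indecomposable projective is unchanged by shifts and by graded equivalences. So $\sum_\lambda d_{\lambda\mu}(q)^2\in1+q\mathbb N[q]$. Since $d_{\mu\mu}=1$, this gives (3).

**(3)⇔(4).** The cellular basis is defined over $\mathbb Z$. So the graded decomposition matrices satisfy $D_K=D_{\mathbb C}A$, where $A$ records the composition factors of the reductions of the simple modules. The matrix $A$ is unitriangular. Its entries lie in $\mathbb N[q,q^{-1}]$ and are invariant under $q\mapsto q^{-1}$, since simple modules are self-dual.

Condition (4) says that $A=I$. If $A=I$, then (3) holds because it holds over $\mathbb C$ [HM, §6.4]. If $A\ne I$, some off-diagonal entry of $A$, and hence of $D_K$, has a term of degree at most $0$. ∎

## 5. The upper bounds

Let $\ell\ge3$ and $N=n+\ell$. Let $v$ span the $\mathbf w_\lambda$-weight space of $\hat S^{\lambda^1}\circ\dots\circ\hat S^{\lambda^\ell}$. This module has a basis $\psi_uv$ indexed by shuffles $u$ of standard tableaux. Each $\psi_u$ is a product of at most $\binom N2$ crossings.

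For $u,u'$ with word $\mathbf w_\mu$, define integers $g_{uu'}$ by $\psi_u^\star\psi_{u'}v=g_{uu'}v$. This Gram matrix has at most $\ell^n$ rows. Its rank over $K$ is the dimension of the $\mu$-weight space of $L^\lambda$. By Theorem 2, $p$ is exceptional only if one of these ranks drops modulo $p$.

We claim that $|g_{uu'}|\le\ell^{N^2}$. Deform the module by letting all dots on the $c$-th factor act by a variable $x_c$ of degree $2$. This respects the KLR relations. Then $g_{uu'}$ is the constant term of a homogeneous polynomial. If $g_{uu'}\ne0$ that polynomial is constant, so we may compute it at $x_c=c$.

We use the intertwiners of [BK, §2]. They are $\varphi_k=\psi_k(y_k-y_{k+1})+1$ on equal adjacent letters, and $\varphi_k=\psi_k$ otherwise. They permute the dots and satisfy the braid relations, and $\varphi_k^2=1$ on equal letters.

Since the $x_c$ are distinct, the vectors $f_u=\varphi_uv$ form a basis of eigenvectors for the dots. Each $\varphi_kf_u$ is a basis vector multiplied by $0$, $1$ or some $x_c-x_d$. Equal adjacent letters come from different components $c\ne d$, and for these
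$$\psi_kf_u=(f_{s_ku}-f_u)/(x_c-x_d).$$
So each $\psi_k$ multiplies the sum of the absolute values of the coordinates by at most $\ell$. The claim follows.

Every minor of the Gram matrix therefore has absolute value at most
$$\big(\ell^n\ell^{N^2}\big)^{\ell^n}\le B:=\ell^{2N^2\ell^n}.$$
For each pair $(\lambda,\mu)$, choose a nonzero minor of maximal size. Every exceptional prime divides one of these. There are at most $(2\ell)^n$ multipartitions of $n$. So exceptional primes are at most $B$, and there are at most $(2\ell)^{2n}\log_2B$ of them. This proves Theorem 3(1) and the upper bound in Theorem 3(3).

## 6. Torsion in level three

### 6.1. Webs and foams

We use Khovanov's $\mathfrak{sl}_3$ webs and foams over $\mathbb Z$ [Kh]; see also [MPT, §2] and [Rob, §2]. The Kuperberg bracket $\langle\,\cdot\,\rangle$ assigns a factor $[3]=q^2+1+q^{-2}$ to a circle and $[2]=q+q^{-1}$ to a digon. It replaces a square by the sum of its two resolutions.

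**(F1)** For webs $W',W$ with the same $2t$ boundary points, the group $\operatorname{HOM}(W',W)$ is free, of graded rank $q^{2t}\langle W'^*W\rangle$. Here $W'^*W$ is obtained by gluing $W$ to the mirror image of $W'$. Reflection of foams gives a degree-preserving anti-involution $f\mapsto\bar f$.

**(F2)** A sphere with $d$ dots equals $-\delta_{d,2}$. A bubble on a sheet is zero if it has no dots, and equals plus or minus the sheet if one hemisphere has one dot. Zipping two parallel strands and then unzipping them equals $\pm(X_1-X_2)$, where $X_i$ is a dot on the $i$-th sheet. The last identity is the disc removal relation.

Let $\mathcal W_K$ be the idempotent completion of the graded additive category of webs, with morphism groups tensored with $K$. A block for $\kappa=(0,0,0)$ determines a web boundary. The positions with $z_i=1$ or $2$ give boundary points of the two orientations.

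**(F3)** For every field $K$, the category $\mathcal W_K$ with this boundary is equivalent to the category of graded projective $R^{3\Lambda_0}_\beta(K)$-modules. The $\mathbf i$-weight space of the module attached to $W$ is $\operatorname{HOM}(W_{\mathbf i},W)\otimes K$, where $W_{\mathbf i}$ is the ladder web of $\mathbf i$.

This is proved over $\mathbb C$ in [MPT, §5]; see also [LQR]. The proof applies to every field, as follows. The categorical action of [MPT] sends the generating 2-morphisms to foams, up to sign. Its relations have integer coefficients, so by (F1) they hold over $\mathbb Z$ and hence over $K$. The empty web is a highest weight object with endomorphism ring $K$. Rouquier's universality theorem ([Rou, §5.1], together with [KK]) holds over any field, and gives a fully faithful functor from projective modules to $\mathcal W_K$ commuting with the action. It is essentially surjective because every web can be written as a ladder, and a ladder with thick rungs is a summand of a shift of one with thin rungs.

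### 6.2. A family of webs

Put
$$A_+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A_-=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
For $\epsilon\in\{+,-\}^r$, let $\omega(\epsilon)$ be the sum of the entries of $A_{\epsilon_1}\cdots A_{\epsilon_r}$.

**Proposition 8.** *Suppose that $p$ divides $\omega(\epsilon)$ and $p^2$ does not. Put $t=3r+6$. Then some simple $R^{3\Lambda_0}_\beta(\mathbb Q)$-module has reducible reduction modulo $p$, in a block where all components of all multipartitions fit in a $t\times t$ square.*

*Proof.* **Step 1: a graph.** Let $G$ be the plane graph with an upper path $u_0,\dots,u_{2r+2}$, a lower path $v_0,\dots,v_{2r+2}$, and rungs $u_{2j}v_{2j}$ for $0\le j\le r+1$. It is a bipartite chain of $r+1$ hexagons.

For $1\le j\le r$, call $u_{2j}$ *heavy* if $\epsilon_j=+$, and call $v_{2j}$ heavy if $\epsilon_j=-$. The other $t$ vertices are *light*. The graph has $t+2r$ edges.

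We claim that exactly $\omega(\epsilon)$ orientations of $G$ have indegree $2$ at each heavy vertex and indegree $1$ at each light vertex. In such an orientation, paths through bivalent vertices are directed. Say that a hexagon has state 1 if its upper path points right and its lower path points left. Say that it has state 2 in the reverse case.

The first hexagon has one of these states. The ends of an interior rung have total indegree $3$, so exactly two of the four adjacent horizontal edges point towards the rung. By induction, every hexagon has state 1 or 2.

If the upper end of a rung is heavy, the pairs of adjacent states $(1,1)$, $(1,2)$ and $(2,2)$ each allow exactly one orientation of the rung, and $(2,1)$ allows none. This is the matrix $A_+$. A heavy lower end gives $A_-$. The orientations of the two end rungs are forced. This proves the claim.

**Step 2: two webs and a foam.** Draw $G$ inside a disc. All its vertices lie on the outer face. For each light vertex, draw a thin arc from the boundary of the disc to that vertex and back. Choose these $t$ arcs disjoint, and call their union $W'$.

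Create a small circle around each heavy vertex. At the tip of each arc, create a digon enclosing the light vertex. One side of the digon faces the thin region cut off by the arc. The other side, which we call the *main side*, crosses all edges of $G$ at that vertex.

Choose orientations so that circles and main sides run clockwise around the vertices of one bipartition class, and anticlockwise around the others. Each edge of $G$ then crosses two parallel strands. Zip these together, and call the resulting web $W$.

The creations and zips define a foam $f:W'\to W$. Creating a circle has degree $-2$, creating a digon has degree $-1$, and a zip has degree $1$. Hence
$$\deg f=-2r-t+(t+2r)=0.$$

Apply (F2) to each zip in $\bar ff$. We obtain a signed sum over the orientations of $G$, in which each edge places a dot at its head. Each heavy vertex carries a sphere. Each light vertex carries a bubble, with all its dots on one hemisphere.

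A nonzero term needs two dots at each heavy vertex and at least one at each light vertex. There are only $t+2r$ dots, so exactly the orientations of Step 1 survive. They all have the same sign. Indeed, up to a common factor, the sign of a term is $(-1)^d$, where $d$ is the sum of the indegrees over one bipartition class. Therefore
$$\bar ff=\pm\,\omega(\epsilon)\,\mathrm{id}_{W'}. \tag{4}$$

**Step 3: the degree zero morphisms have rank one.** For a plane bipartite multigraph $H$, place oriented circles around all vertices and zip along all edges as above. Let $\zeta(H)$ be the bracket of this closed web. In $W'^*W$, each arc closes up to form a digon. Removing these digons gives
$$\langle W'^*W\rangle=[2]^t\zeta(G).$$

The Kuperberg relations give the following rules.

- A single edge has $\zeta=[2][3]$.
- Adding a pendant vertex multiplies $\zeta$ by $[2]$. So does doubling an edge.
- A bivalent vertex $x$ with distinct neighbours corresponds to a square. Hence $\zeta(H)=\zeta(H-x)+\zeta(H')$, where $H'$ is obtained by contracting both edges at $x$.

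Let $H_j$ be obtained from $H$ by adding a path of odd length $j$ alongside an existing edge. The rules give
$$\zeta(H_1)=[2]\zeta(H),\qquad \zeta(H_j)=[2]^{j-2}\zeta(H)+\zeta(H_{j-2})\quad(j\ge3).$$
So attaching a hexagon along an edge multiplies $\zeta$ by $[2]^3+2[2]$, and
$$\zeta(G)=[2][3]\big([2]^3+2[2]\big)^{r+1}.$$
Its lowest term is $q^{-t}$, with coefficient one. By (F1), the graded rank of $\operatorname{HOM}(W',W)$ lies in $1+q\mathbb N[q]$.

Let $f_0$ generate its degree zero part. Then $\bar f_0$ generates the degree zero part of $\operatorname{HOM}(W,W')$. The degree zero endomorphisms of $W'$ are the multiples of the identity, so $\bar f_0f_0=\omega_0\,\mathrm{id}$ for some integer $\omega_0$.

Write $f=cf_0$. By (4), $\omega(\epsilon)=\pm c^2\omega_0$. Since $p$ divides $\omega(\epsilon)$ exactly once, $\omega_0$ is a nonzero multiple of $p$. Thus $W'$ is a direct summand of $W$ in $\mathcal W_{\mathbb Q}$, but not in $\mathcal W_{\mathbb F_p}$.

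**Step 4: the Hecke algebra.** Put the $2t$ boundary points at positions $-t+1,\dots,t$. There are $t$ points of each orientation. They define a block $\beta$ in which all components fit in a $t\times t$ square.

Suppose every simple module of this block has simple reduction modulo $p$. Then the indecomposable projectives have the same graded characters over $\mathbb Q$ and $\mathbb F_p$. These characters are linearly independent, because the algebra is cellular. By (F1) and (F3), the characters of the projectives attached to $W$ and $W'$ do not depend on the field. So their indecomposable summands have the same graded multiplicities over both fields. This contradicts Step 3. ∎

For example, $\epsilon=(+)^{p-2}$ has $\omega(\epsilon)=p$. Much shorter words also work.

**Lemma 9.** *For every prime $p$ there is a word $\epsilon$ of length $O(\log p)$ with $\omega(\epsilon)\equiv p\pmod{p^2}$.*

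*Proof.* By Selberg's theorem, the Cayley graphs of the groups $SL_2(\mathbb Z/N)$ for the generators $A_\pm$ form an expander family [Lu, Chapter 4]. So there is an absolute $\eta>0$ with the following property. If $X$ contains at most half of $SL_2(\mathbb Z/p^2)$, then $|Xg\setminus X|\ge\eta|X|$ for some $g\in\{A_+^{\pm1},A_-^{\pm1}\}$. Since $|Xg\setminus X|=|Xg^{-1}\setminus X|$, we may take $g\in\{A_+,A_-\}$.

Positive words of length $O(\log p)$ therefore represent more than half of the group. Products of two such words represent every element. Choose one that represents $A_+^{p-2}$. ∎

### 6.3. Arbitrary weights

**Lemma 10.** *Suppose a simple $R^\Lambda_\beta(\mathbb Q)$-module $D$ has reducible reduction modulo $p$. Let $a=\kappa_c+1$. Let $\sigma=[a,b)$ be a segment whose last letter exceeds all residues of $\beta$. Then $R^{\Lambda'}_{\beta+\operatorname{wt}\sigma}(\mathbb Q)$ also has such a simple module, where $\Lambda'=\Lambda-\Lambda_{a-1}+\Lambda_a$.*

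*Proof.* We ignore gradings. The module $D$ is a composition factor of some $S=S^{\lambda^1}\circ\dots\circ S^{\lambda^\ell}$. Add $\sigma$ as a new first row of $\lambda^c$, and let $\tilde S$ be the corresponding product. By (K2), its composition factors are $R^{\Lambda'}$-modules.

The new $c$-th factor is a quotient of $\sigma\circ S^{\lambda^c}$. So, by (K1), the composition factors of $\tilde S$ occur in $\sigma\circ S$, over any field.

Let Res denote restriction to $R_{\operatorname{wt}\sigma}\otimes R_\beta$. The letter $b-1$ occurs only at the end of $\sigma$. Hence $\operatorname{Res}\tilde S\cong\sigma\boxtimes S$, and $\operatorname{Res}(\sigma\circ N)\cong\sigma\boxtimes N$ for every $R_\beta$-module $N$. Taking $N$ simple shows that every composition factor of $\tilde S$ has simple or zero restriction, over any field.

Choose a composition factor $\tilde D$ of $\tilde S$ over $\mathbb Q$ with $\operatorname{Res}\tilde D\cong\sigma\boxtimes D$. The restriction of its reduction modulo $p$ has length at least two. So that reduction is not simple. ∎

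*Proof of Theorem 3(2) and 3(3).* Shift residues so that $\kappa_1,\kappa_2,\kappa_3\ge1$, and put $s=\kappa_1+\kappa_2+\kappa_3$. Proposition 8 and Lemma 9 give a simple module with reducible reduction for the weight $3\Lambda_0$. Its rank is at most $3t^2$, where $t=O(\log p)$.

Apply Lemma 10 a total of $s$ times to reach the weight $\Lambda_{\kappa_1}+\Lambda_{\kappa_2}+\Lambda_{\kappa_3}$. At step $j$ take $b=t+s+j$. Each added row has length at most $t+2s$, and the last row may be lengthened arbitrarily. We therefore obtain a simple module with reducible reduction in every rank
$$n\ge4t^2+3s^2\ \ge\ 3t^2+s(t+2s).$$

The cyclotomic algebra of this level three weight is a quotient of $R^\Lambda_n$. So $R^\Lambda_n(\mathbb F_p)$ and $R^\Lambda_n(\mathbb C)$ have different decomposition matrices. These are submatrices of the decomposition matrices of $\mathcal S_n$ [HM, §4.3], so $p$ is exceptional by Theorem 2. This proves (2).

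For large $n$, every prime below $\exp(c\sqrt n)$ is therefore exceptional, for an absolute constant $c>0$. Chebyshev's estimate for the number of primes gives the lower bound in (3). ∎

We do not determine the growth rate between the two bounds of Theorem 3(3).

## References

- [ACR] P. Achar, N. Cooney, S. Riche, *The parabolic exotic t-structure*, arXiv:1805.05624.
- [ADL] I. Ágoston, V. Dlab, E. Lukács, *Quasi-hereditary extension algebras*, Algebr. Represent. Theory 6 (2003).
- [AR2], [AR3] P. Achar, S. Riche, *Modular perverse sheaves on flag varieties II, III*, arXiv:1401.7256, arXiv:1408.4189.
- [BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).
- [BS] J. Brundan, C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra II, III*, Transform. Groups 15 (2010); Represent. Theory 15 (2011).
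- [BT] J. Baine, D. Tubbenhauer, *Torsion proliferation*, arXiv:2609.31781.
- [CR] J. Chuang, R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).
- [GLTV] T. Goertzen, A. Lacabanne, D. Tubbenhauer, P. Vaz, *Webs and exponentially large mu-coefficients*, arXiv:2610.34982.
- [HM] J. Hu, A. Mathas, *Quiver Schur algebras for linear quivers*, arXiv:1110.1699.
- [Kh] M. Khovanov, *sl(3) link homology*, Algebr. Geom. Topol. 4 (2004).
- [KK] S.-J. Kang, M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012).
- [KKK] S.-J. Kang, M. Kashiwara, M. Kim, *Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras*, Invent. Math. 211 (2018).
- [KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).
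- [LQR] A. Lauda, H. Queffelec, D. Rose, *Khovanov homology is a skew Howe 2-representation of categorified quantum $\mathfrak{sl}_m$*, Algebr. Geom. Topol. 15 (2015).
- [Lu] A. Lubotzky, *Discrete Groups, Expanding Graphs and Invariant Measures*, Birkhäuser, 1994.
- [LV] A. Lauda, M. Vazirani, *Crystals from categorified quantum groups*, Adv. Math. 228 (2011).
- [Ma] R. Maksimau, *Quiver Schur algebras and Koszul duality*, arXiv:1307.6013.
- [MN] S. Morrison, A. Nieh, *On Khovanov's cobordism theory for $\mathfrak{su}_3$ knot homology*, J. Knot Theory Ramifications 17 (2008).
- [MPT] M. Mackaay, W. Pan, D. Tubbenhauer, *The $\mathfrak{sl}_3$-web algebra*, arXiv:1206.2118.
- [Rob] L.-H. Robert, *A characterization of indecomposable web modules over Khovanov–Kuperberg algebras*, Algebr. Geom. Topol. 15 (2015).
- [Rou] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.
- [RSVV] R. Rouquier, P. Shan, M. Varagnolo, E. Vasserot, *Categorifications and cyclotomic rational double affine Hecke algebras*, Invent. Math. 204 (2016).
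- [W1] B. Webster, *Tensor product algebras in type A are Koszul*, arXiv:1209.2777.
- [W2] B. Webster, *Knot invariants and higher representation theory*, arXiv:1309.3796.
- [Wei] J. Weidner, *Grassmannians and Koszul duality*, arXiv:1311.1975.
- [Wi1] G. Williamson, *On an analogue of the James conjecture*, Represent. Theory 18 (2014).
- [Wi2] G. Williamson, *Schubert calculus and torsion explosion*, with a joint appendix with A. Kontorovich and P. McNamara, J. Amer. Math. Soc. 30 (2017).
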